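# Beyond Two-Sided Visibility: Comparing Pushdown Automata with Visibly Pushdown Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srba proved that bisimilarity and the simulation-like preorders and equivalences are EXPTIME-complete when both processes are visibly pushdown. We drop the visibility assumption on one side. Our main result is that strong and weak bisimilarity between an arbitrary pushdown automaton, which may push and pop silently, and a visibly pushdown automaton are decidable in doubly exponential time. The running time depends on a parameter called the drift, which is at most one for visibly pushdown automata. The problems are EXPTIME-complete whenever the drift is polynomial. For each of the other relations in Srba's theorem we determine whether it remains decidable. The exact complexity of bisimilarity for unrestricted drift is left open.

## 1. Introduction

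A visibly pushdown automaton (vPDA) [AM04] pushes on calls, pops on returns, and keeps its stack height on internal actions. Two such automata performing the same actions can therefore share one stack. Srba [Srb09] used this to classify bisimilarity and the simulation, completed simulation, ready simulation and 2-nested simulation preorders and equivalences. All are EXPTIME-complete on vPDA, PSPACE-complete on visibly one-counter automata, and P-complete on single-state vPDA (vBPA).

For ordinary pushdown automata (PDA), strong bisimilarity is decidable [Sén05] but Ackermann-complete [JS19, ZYLX20]. Weak bisimilarity is undecidable [Srb02], and so are the simulation-like relations [GH94].

In this article we compare a visibly pushdown specification with an *arbitrary* pushdown implementation. The implementation may keep auxiliary data on its stack, compress it, or rearrange it silently, so the two stacks are no longer synchronized. To our knowledge, the best published upper bound for strong bisimilarity in this setting is the general Ackermannian one, and none is published for unrestricted silent moves.

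We prove that strong and weak bisimilarity between a PDA and a vPDA are in 2-EXPTIME. More precisely, if the specification has no silent rules, our algorithm takes time
$$n^{O(m(D+1))},$$
where $n$ is the input size, $m$ is the number of control states, and $D$ is the drift of the implementation. The drift is at most exponential, and it is at most one for a vPDA. The bound therefore contains the bisimilarity cases of Srba's theorems for both vPDA and vBPA. It also extends EXPTIME-completeness to weak bisimilarity and to all implementations of polynomial drift. We have not been able to close the gap between EXPTIME and 2-EXPTIME for exponential drift.

We then settle decidability for the remaining relations. The 2-nested simulation equivalence stays decidable, and so does the 2-nested preorder with the vPDA on the right. All the others become undecidable.

*Related work.* The closest work is that of Kučera and Mayr on PDA against finite-state systems [KM10, KM18], where weak bisimilarity is PSPACE-complete. Following Caucal [Cau90], they compute a finite base by refinement, and they summarize a stack by a map from control states to states of the specification. We use both ideas. Our specification has infinitely many states, so we must also show that a bounded part of its stack, together with finite information about the rest, is enough.

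Lemma 3.1 is a variant of the summary technique for pushdown games [Wal01]; see also the direct algorithm for vPDA in [FJKW12]. The count in Lemma 3.2 resembles the elimination of variables used for PDA bisimilarity (see [JS19]). Undecidability of inclusion between context-free and visibly pushdown languages is known [FRRST10], and Theorem 4.1 is in the same spirit. For one-counter automata, strong bisimilarity is PSPACE-complete without any visibility assumption [BGJ14].

Section 2 fixes notation and introduces the drift. Section 3 treats bisimilarity, and Section 4 the simulation-like relations. Section 5 summarizes the results.

## 2. Definitions

We fix a finite set of actions, partitioned into calls, returns and internal actions. Their *weights* $h(a)$ are $+1$, $-1$ and $0$ respectively, and the weight of a word is the sum of the weights of its letters. The silent action $\tau$ is internal.

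Write $s\overset{\tau}{\Rightarrow}t$ if $t$ is reached from $s$ by zero or more $\tau$-transitions. For $a\ne\tau$, write $s\overset{a}{\Rightarrow}t$ if $s\overset{\tau}{\Rightarrow}\xrightarrow{a}\overset{\tau}{\Rightarrow}t$. These are the *weak moves*. Both kinds of arrow extend to words.

A symmetric relation $R$ is a *weak bisimulation* if, for $(s,t)\in R$, every $s\xrightarrow{a}s'$ is matched by some $t\overset{a}{\Rightarrow}t'$ with $(s',t')\in R$. Allowing weak moves as challenges gives the same notion. The greatest weak bisimulation is denoted $\approx$. Without $\tau$ it is strong bisimilarity $\sim$. Since $\tau$ can be renamed, an algorithm for $\approx$ also decides $\sim$.

The next notions are used only for systems without $\tau$. A relation $R$ is a *simulation* if, for $(s,t)\in R$, every $s\xrightarrow{a}s'$ is matched by some $t\xrightarrow{a}t'$ with $(s',t')\in R$. A simulation is

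- *completed* if related processes are both stuck or both not stuck,
- *ready* if related processes enable the same actions, and
- *2-nested* if its inverse is contained in a simulation.

The induced preorders are $\sqsubseteq_s,\sqsubseteq_{cs},\sqsubseteq_{rs},\sqsubseteq_{2s}$, and the equivalences are $=_s,=_{cs},=_{rs},=_{2s}$.

A PDA is a finite set of rules $pX\xrightarrow{a}q\alpha$, where $p,q$ are control states, $X$ is a stack symbol, and $\alpha$ is a stack word. As usual we assume $|\alpha|\le2$. Such a rule induces the transitions $pX\alpha'\xrightarrow{a}q\alpha\alpha'$. We call $pX$ a *head*. A PDA is a vPDA if $|\alpha|=1+h(a)$ in every rule. As in [Srb09], a configuration with an empty stack is stuck.

Throughout, we compare a process $p_0X_0$ of a PDA $\mathcal P$ with a process $r_0Y_0$ of a vPDA $\mathcal V$. Their total size is $n$. Reachability in a PDA is decidable in polynomial time [BEM97], so we may delete the rules of all heads of $\mathcal P$ that never occur in a configuration reachable from $p_0X_0$.

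The *depth* of a process $s$ is
$$d(s)=\sup\{-h(w)\mid s\xrightarrow{w}s'\text{ for some }s'\}.$$
Directly from the definition,
$$s\xrightarrow{w}s'\ \text{ implies }\ d(s')\le d(s)+h(w),\qquad\text{and}\qquad d(p\alpha)\le d(p\alpha\alpha').\tag{1}$$

For a head $pX$ of $\mathcal P$, let $\mathrm{Out}(pX)$ be the set of states $q$ with $pX\to^*q\varepsilon$. For such $q$ put
$$e(pX,q)=\inf\{h(w)\mid pX\xrightarrow{w}q\varepsilon\}\ \ge\ -d(pX).$$
The *drift* $D$ of $\mathcal P$ is the maximum of all the values $d(pX)$ and $e(pX,q)$.

**Lemma 2.1.** *Finiteness of $D$ is decidable in polynomial time. If $D$ is finite, then $D\le2^{\mathrm{poly}(n)}$, and all values $d(pX)$ and $e(pX,q)$ are computable in polynomial time. If $D$ is infinite, then $p_0X_0$ has a weak trace that $r_0Y_0$ does not have.*

*Proof.* Take the standard grammar whose nonterminals $[pXq]$ generate the words leading from $pX$ to $q\varepsilon$, and whose nonterminals $[pX]$ generate all words executable from $pX$. It has polynomially many nonterminals, say $k$. Each production contains at most one terminal and two nonterminals.

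Let $\mu_i(A)$ be the least weight of a word derived from $A$ by a tree of height at most $i$. The vector $\mu_{i+1}$ is computed from $\mu_i$, and its finite entries have absolute value below $2^{i+1}$.

Suppose all derivable weights are bounded below. A repeated nonterminal on a branch then encloses a part of nonnegative weight, since otherwise that part could be pumped. Removing such parts shows that $\mu_k$ gives the true minima, so $\mu_{k+1}=\mu_k$. Conversely, this equality makes the sequence constant from $k$ on. This proves the first two assertions.

If $d(pX)=\infty$, then the head $pX$ is reachable, so $p_0X_0$ has traces of arbitrarily small weight. Every trace of $r_0Y_0$ has weight at least $-1$, and $\tau$ has weight zero. ∎

From now on $D$ is finite.

**Example 2.2.** Suppose the stack symbols of $\mathcal P$ have values in $\{0,1\}$, and every rule labelled $a$ changes the total value of the stack by $h(a)$. Then $D\le1$. Giving all symbols value one yields the vPDA. Symbols of value zero are auxiliary and may be pushed and popped freely, even silently. Between two such automata, weak bisimilarity is undecidable, because every PDA with only internal actions has this form.

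The drift can also be exponential for equivalent processes. Let $c$ be a call and $b$ a return. Consider the vBPA $Z\xrightarrow{c}IZ$, $I\xrightarrow{c}II$, $I\xrightarrow{b}\varepsilon$, and the PDA with rules
$$pZ\xrightarrow{c}pX_0Z,\qquad pX_0\xrightarrow{c}pX_0X_0,\qquad pX_0\xrightarrow{b}p\varepsilon,$$
$$pX_{i+1}\xrightarrow{\tau}pX_iX_i,\qquad pX_i\xrightarrow{\tau}q_i\varepsilon,\qquad q_iX_i\xrightarrow{\tau}pX_{i+1},\qquad q_iU\xrightarrow{\tau}pX_iU,$$
for $0\le i<k$ and every stack symbol $U$. Give $X_i$ and $q_i$ the value $2^i$. A reachable configuration of total value $j$ is weakly bisimilar to $I^jZ$, while $d(pX_k)=2^k$.

Call $\mathcal V$ *saturated* if the weak moves of any $rY\beta$ are exactly the moves $rY\beta\overset{a}{\Rightarrow}u\beta$ with $rY\overset{a}{\Rightarrow}u$. A vPDA without silent rules is saturated.

**Lemma 2.3.** *Every vPDA process can be transformed in polynomial time into a weakly bisimilar process of a saturated vPDA.*

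*Proof.* Add a bottom symbol $\bot$ without rules, and take the heads $\langle rY\rangle$ as new control states. For each weak move $rYZ\overset{a}{\Rightarrow}r'Y'\alpha$, add the rule $\langle rY\rangle Z\xrightarrow{a}\langle r'Y'\rangle\alpha$.

A weak move of $\mathcal V$ inspects at most two stack symbols. Hence, for $\beta\neq\varepsilon$, the transitions of $\langle rY\rangle\beta$ are exactly the weak moves of $rY\beta$. It follows that $\langle r_0Y_0\rangle\bot\approx r_0Y_0$. It also follows that each nontrivial weak move of the new automaton is given by a single rule, so the new automaton is saturated. ∎

We assume that $\mathcal V$ is saturated, and let $m$ be the total number of control states of $\mathcal P$ and $\mathcal V$.

It is convenient to give $\mathcal V$ a further symbol $\#$ without rules and to pad its stacks with $\#^\omega$. Let $\mathcal C$ be the set of the resulting configurations. A *prefix* is a control state followed by a finite stack word, $u=r\delta$, and its length is $|u|=|\delta|$. By saturation, if $|u|\ge1$, the weak moves of $u\gamma$ are obtained from those of $u$ by appending $\gamma$.

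## 3. Complexity of Bisimilarity Checking

We first describe the finite information needed about the lower part of a stack of $\mathcal V$. We then characterize weak bisimilarity by an infinite base and show how to compute it.

### 3.1. Types of Visible Stacks

For stacks $\beta,\beta'$ of $\mathcal V$ put
$$E(\beta,\beta')=\{(r,r')\mid r\beta\approx r'\beta'\}.$$
This is a *block relation*: there are maps $f,f'$ from control states to $\{0,\dots,m\}$ such that $(r,r')$ is related iff $f(r)=f'(r')\ne0$. There are at most $(m+1)^{2m}$ block relations.

**Lemma 3.1.** *In time $n^{O(m)}$ one can compute a set $G$ such that*
$$rY\beta\approx r'Y'\beta'\quad\text{iff}\quad(rY,r'Y',E(\beta,\beta'))\in G.$$

*Proof.* Let $G$ be any set of triples $(rY,r'Y',R)$ with $R$ a block relation. Define a relation $G[R]$ on prefixes of equal length at most two:

- $(r,r')\in G[R]$ iff $(r,r')\in R$;
- $(rY,r'Y')\in G[R]$ iff $(rY,r'Y',R)\in G$;
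- $(rYY_1,r'Y'Y_1')\in G[R]$ iff there is $R'$ such that $(rY,r'Y',R')\in G$ and $(r_1Y_1,r_1'Y_1',R)\in G$ for all $(r_1,r_1')\in R'$.

Take the greatest $G$ with the following property. For every $(rY,r'Y',R)\in G$, each weak move of either head is matched by an equally labelled weak move of the other, with the resulting pair in $G[R]$. This condition is monotone in $G$, so repeated deletion computes $G$ in time $n^{O(m)}$.

The set of triples $(rY,r'Y',E(\beta,\beta'))$ with $rY\beta\approx r'Y'\beta'$ has this property. For a call, take $R'=E(Y_1\beta,Y_1'\beta')$. This proves one direction.

For the other, let $S$ be the least relation that contains $\approx$ and is closed under the following rule: if $(rY,r'Y',R)\in G$ and $(r_1\beta,r_1'\beta')\in S$ for all $(r_1,r_1')\in R$, then $(rY\beta,r'Y'\beta')\in S$. From a pair obtained by this rule, any weak move is matched so as to reach $(u\beta,u'\beta')$ with $(u,u')\in G[R]$. That pair belongs to $S$ by at most two applications of the rule. Thus $S\subseteq{\approx}$. ∎

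Consequently, if $|\delta|=|\delta'|$, then $E(\delta\beta,\delta'\beta')$ is computed from $\delta$, $\delta'$ and $E(\beta,\beta')$ one symbol at a time. Since $E(\#^\omega,\#^\omega)$ is the full relation, this decides $\approx$ on $\mathcal C$.

We shall also need to compare prefixes of different lengths above a common stack. Put $M=3D+2$. The *type* of a stack $\gamma$ is the map
$$\delta\mapsto E(\gamma,\delta\gamma)\qquad(|\delta|\le M).$$

**Lemma 3.2.**

1. *If the lengths of $u$ and $u'$ differ by at most $M$, then whether $u\gamma\approx u'\gamma$ depends only on $u$, $u'$ and the type of $\gamma$. In particular, $\delta$ and the type of $\gamma$ determine the type of $\delta\gamma$.*
2. *There are $n^{O(mM)}$ types, and a stack of each type can be computed in time $n^{O(mM)}$.*

*Proof.* For part 1, write $u=r\delta$ and $u'=r'\delta_1\delta_2$ with $|\delta_1|=|\delta|$, exchanging $u$ and $u'$ if necessary. By Lemma 3.1, the answer is determined by $u$, $u'$ and $E(\gamma,\delta_2\gamma)$.

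For part 2, choose for each state $r$ a shortest prefix $u_r$ with $1\le|u_r|\le M$ and $u_r\gamma\approx r\gamma$, if one exists. We claim that this list and $E(\gamma,\gamma)$ determine $E(\gamma,\delta\gamma)$ for all $|\delta|\le M$.

We use induction on $k=|\delta|$. For $k\ge1$, we have $r\gamma\approx r'\delta\gamma$ iff $u_r$ exists, $|u_r|\le k$, and $u_r\gamma\approx r'\delta\gamma$. In the last comparison the lengths differ by less than $k$. By the argument for part 1, it is determined by entries already known. This proves the claim and the bound on the number of types.

To find representatives, start with $\#^\omega$. Repeatedly push one symbol on a stack already found, and keep the result if its type is new. By part 1, this finds every type. The number of symbols pushed on any representative is bounded by the number of types. ∎

### 3.2. Bases

Let $\sigma$ map control states of $\mathcal P$ to processes. The process $p\alpha[\sigma]$ behaves as $p\alpha$ until the stack is emptied, and $q\varepsilon[\sigma]$ is identified with $\sigma(q)$. Only the values at states reachable with an empty stack matter, and we restrict $\sigma$ without comment.

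Replacing $\sigma$ by a pointwise weakly bisimilar map $\sigma'$ preserves $\approx$. Indeed, the pairs $(p\alpha[\sigma],p\alpha[\sigma'])$, their inverses and $\approx$ together form a weak bisimulation. We call this fact *congruence*.

A *claim* is a triple $c=(pX,\sigma,v)$ with $\sigma:\mathrm{Out}(pX)\to\mathcal C$ and $v\in\mathcal C$. It is *true* if $pX[\sigma]\approx v$. Two claims with the same head are *equivalent* if their corresponding configurations are weakly bisimilar.

Let $K$ be a set of claims closed under equivalence, and let $pX\overset{a}{\Rightarrow}p'X'\alpha$ with $|\alpha|\le1$. A claim $c'=(p'X',\sigma',v')\in K$ is a *$K$-successor* of $c$ along this move if $v\overset{a}{\Rightarrow}v'$ and, for all $q\in\mathrm{Out}(p'X')$,
$$\begin{cases}\sigma'(q)\approx\sigma(q)&\text{if }\alpha=\varepsilon,\\ (qZ,\sigma,\sigma'(q))\in K&\text{if }\alpha=Z.\end{cases}$$
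An *$a$-chain* is a nonempty sequence of successor steps whose labels form a word in $\tau^*a\tau^*$.

We say that $K$ *supports* $c$ if the following two conditions hold.

**(S1)** The claim $c$ has a $K$-successor along every rule $pX\xrightarrow{a}p'X'\alpha$. For every rule $pX\xrightarrow{a}q\varepsilon$ there is a move $v\overset{a}{\Rightarrow}v'$ with $v'\approx\sigma(q)$.

**(S2)** For every $v\overset{a}{\Rightarrow}v'$, at least one of the following holds:

- (i) some $a$-chain from $c$ ends in a claim whose last component is weakly bisimilar to $v'$;
- (ii) $pX\overset{b}{\Rightarrow}q\varepsilon$ and $\sigma(q)\overset{b'}{\Rightarrow}v''\approx v'$ for some $q$ and $v''$, where $(b,b')$ is $(a,\tau)$ or $(\tau,a)$.

A *base* is a set closed under equivalence that supports all its members. A chain never pops a symbol that it has summarized by $\sigma'$. This restriction prevents circular justifications through silent moves.

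Let $\mathbf0$ denote a stuck configuration of $\mathcal V$, and also the constant map with this value.

**Lemma 3.3.** *If a base contains $(p_0X_0,\mathbf0,v)$, then $p_0X_0\approx v$.*

*Proof.* Let $K$ be the base. Define a relation $\rhd$ by induction on the stack height of $\mathcal P$:

- $p\varepsilon\rhd v$ iff $v\approx\mathbf0$;
- $pX\alpha\rhd v$ iff there is $(pX,\sigma,v)\in K$ such that $\alpha$ *realizes* $\sigma$, meaning that $q\alpha\rhd\sigma(q)$ for all $q\in\mathrm{Out}(pX)$.

This relation is closed under replacing its right side by a weakly bisimilar configuration. Also, $p_0X_0\rhd v$ holds for the given $v$.

Suppose $\alpha$ realizes $\sigma$, and $(p'X',\sigma',v')$ is a successor of $(pX,\sigma,v)$ along $pX\overset{a}{\Rightarrow}p'X'\alpha_1$. The definition of a successor says that $\alpha_1\alpha$ realizes $\sigma'$. Therefore
$$pX\alpha\overset{a}{\Rightarrow}p'X'\alpha_1\alpha\rhd v'.\tag{2}$$
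By (S1) and (2), if $s\rhd v$, then every transition of $s$ is matched by a weak move of $v$.

We next match every weak move $v\overset{a}{\Rightarrow}v'$, by induction on the stack height of $s$. If the stack is empty, then $a=\tau$ and $v'\approx\mathbf0$, so $s$ need not move.

Otherwise let $s=pX\alpha$ and apply (S2). In case (i), iterate (2) along the chain. In case (ii), we have $s\overset{b}{\Rightarrow}q\alpha\rhd\sigma(q)$. The induction hypothesis gives $q\alpha\overset{b'}{\Rightarrow}s'\rhd v''$, so $s\overset{a}{\Rightarrow}s'\rhd v'$.

Thus $\rhd$ and its inverse form a weak bisimulation. ∎

**Lemma 3.4.** *The true claims form a base.*

*Proof.* They are closed under equivalence by congruence. Let $c=(pX,\sigma,v)$ be true.

First let $pX\overset{a}{\Rightarrow}p'X'\alpha$ with $|\alpha|\le1$. Choose $v\overset{a}{\Rightarrow}v'$ with $v'\approx p'X'\alpha[\sigma]$. For $q\in\mathrm{Out}(p'X')$, the process $q\alpha[\sigma]$ is reachable from $pX[\sigma]$. It is therefore weakly bisimilar to some $\sigma'(q)\in\mathcal C$. By congruence,
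$$p''\alpha'[\sigma']\approx p''\alpha'\alpha[\sigma]\qquad\text{whenever }p'X'\to^*p''\alpha'.\tag{3}$$
So $(p'X',\sigma',v')$ is true, and it is a successor of $c$. This gives (S1), whose popping case is immediate.

For (S2), match $v\overset{a}{\Rightarrow}v'$ by a weak move of $pX[\sigma]$. If this move empties the stack of $\mathcal P$, split it at that moment to obtain (ii). Otherwise it has the form $pX\overset{a}{\Rightarrow}p'\alpha$ with $\alpha\ne\varepsilon$. We show, by induction on $|\alpha|$ and for all true claims, that some $a$-chain ends in a configuration weakly bisimilar to $p'\alpha[\sigma]$.

For $|\alpha|\le2$ this was just shown. For $|\alpha|>2$, split the computation just after the last step taken at stack height one. We obtain
$$pX\overset{b}{\Rightarrow}p_1X_1Z,\qquad p_1X_1\overset{b'}{\Rightarrow}p'\alpha',\qquad\alpha=\alpha'Z,$$
where $(b,b')$ is $(a,\tau)$ or $(\tau,a)$. Take the true successor constructed above along the first move. Apply the induction hypothesis to the second move, and conclude by (3). ∎

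### 3.3. Computing a Base

Call $(pX,\sigma,v)$ *admissible* if for every $q\in\mathrm{Out}(pX)$ there is a word $w$ such that

- $h(w)=e(pX,q)$,
- every initial segment of $w$ has weight at least $-d(pX)$, and
- $v\overset{w}{\Rightarrow}v'$ for some $v'\approx\sigma(q)$.

Every true claim is admissible: take a word of least weight leading from $pX$ to $q\varepsilon$.

Let $K_0$ be the set of admissible claims, and let $K_{i+1}$ consist of the claims in $K_i$ supported by $K_i$. Every $K_i$ is closed under equivalence, because weak moves, and hence successor steps and chains, transfer between equivalent claims. Support is monotone in $K$, so by Lemma 3.4 every $K_i$ contains all true claims.

A *window* is a tuple $W=(pX,(u_q)_{q\in\mathrm{Out}(pX)},u)$, where $u$ and the $u_q$ are prefixes with
$$|u|=d(pX)+1,\qquad|u_q|=|u|+e(pX,q).$$
Write $W\gamma$ for the claim $(pX,\,q\mapsto u_q\gamma,\,u\gamma)$. There are $n^{O(m(D+1))}$ windows.

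If $|u|=d(pX)+1$, the computations in the definition of admissibility never expose $\gamma$ when started from $u\gamma$. This gives the following observation.

$(*)$ *If $(pX,\sigma,u\gamma)$ is admissible and $|u|=d(pX)+1$, then it is equivalent to $W\gamma$ for a window $W$ with last component $u$.*

Call $K\subseteq K_0$ *uniform* if it is closed under equivalence and membership of $W\gamma$ depends only on $W$ and the type of $\gamma$. Its *table* records this membership for all windows and types. By $(*)$, the table determines $K$.

**Lemma 3.5.** *Every $K_i$ is uniform. The table of $K_0$, and the table of $K_{i+1}$ given that of $K_i$, are computable in time $n^{O(m(D+1))}$.*

*Proof.* The claim $W\gamma$ is admissible iff, for each $q$, some prefix $u'$ of length $|u_q|$ is reachable from $u$ in $\mathcal V$ and satisfies $u'\gamma\approx u_q\gamma$. By Lemma 3.2 this depends only on $W$ and the type of $\gamma$. It can be checked on a representative stack. This settles $K_0$.

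Now let $K=K_i$ be uniform.

*Membership tests.* Call a claim $(pX,\,q\mapsto u_q\gamma,\,u\gamma)$ *short over $\gamma$* if $|u|>d(pX)$ and all its prefixes have length at most $2D+2$. Write $u=u^0\delta$ with $|u^0|=d(pX)+1$. By $(*)$, the claim belongs to $K$ iff there is a window $W=(pX,(u_q^0),u^0)$ such that
$$W(\delta\gamma)\in K\qquad\text{and}\qquad u_q^0\delta\gamma\approx u_q\gamma\ \text{ for all }q.$$
Here $|u_q^0\delta|=|u|+e(pX,q)\le M$. By Lemma 3.2, membership of a short claim therefore depends only on its head, its prefixes and the type of $\gamma$. It can be decided from the table of $K$.

*Chains.* Call a claim of the same form *normal over $\gamma$* if
$$d(pX)<|u|\le D+2\qquad\text{and}\qquad|u_q|=|u|+e(pX,q)\ \text{ for all }q.$$
Normal claims are short, and there are $n^{O(m(D+1))}$ of them for each $\gamma$.

Fix a window $W$ with head $pX$ and last component $u$. Let $(p'X',\sigma',v')$ occur on an $a$-chain from $W\gamma$. For some $b\in\{\tau,a\}$ and some $\alpha$, we have both $pX\overset{b}{\Rightarrow}p'X'\alpha$ and $u\gamma\overset{b}{\Rightarrow}v'$. Hence $v'=u'\gamma$, and by (1),
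$$d(p'X')\le d(pX)+h(b)<|u|+h(b)=|u'|\le D+2.$$
By $(*)$ we can replace $\sigma'$ by a pointwise equivalent map so that the claim becomes normal over $\gamma$. This preserves all successor steps. Thus (S1) and (S2) need only consider successors and chains that consist of normal claims.

*Successor tests.* Consider two normal claims $(p'X',\sigma',u'\gamma)$ and $(p''X'',\sigma'',u''\gamma)$, with $\sigma''(q)=u''_q\gamma$. Consider also a move $p'X'\overset{a}{\Rightarrow}p''X''\alpha$ with $|\alpha|\le1$. All such moves are computable in polynomial time by pushdown reachability.

The successor condition requires membership of the second claim in $K$, which is a short test, and the move $u'\overset{a}{\Rightarrow}u''$. If $\alpha=\varepsilon$, the remaining tests compare prefixes of length at most $M$ over $\gamma$.

If $\alpha=Z$, they ask whether $(qZ,\sigma',u''_q\gamma)\in K$ for $q\in\mathrm{Out}(p''X'')$. These claims are short too. Indeed, $qZ$ is reachable from $p'X'$ by a word of weight $h(a)+e(p''X'',q)$, so (1) gives
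$$d(qZ)\le d(p'X')+h(a)+e(p''X'',q)<|u''|+e(p''X'',q)=|u''_q|.$$

The successor graph on normal claims therefore depends only on the type of $\gamma$, and it is computable within the stated time.

*Support.* Condition (S2)(i) is a reachability question in this graph, with one extra bit recording whether $a$ has occurred. The remaining parts of (S1) and (S2) take one weak move of a nonempty prefix of $W$, and compare prefixes of length at most $2D+2$ over $\gamma$. Hence support of $W\gamma$ depends only on $W$ and the type of $\gamma$. Testing one representative of each type yields the table of $K_{i+1}$. ∎

**Theorem 3.6.** *Weak bisimilarity between a process of a PDA with finite drift $D$ and a process of a saturated vPDA is decidable in time $n^{O(m(D+1))}$.*

*Proof.* The tables of $K_0\supseteq K_1\supseteq\cdots$ have $n^{O(m(D+1))}$ entries, so they stabilize within that many rounds. The resulting set $K$ is a base containing all true claims. By Lemma 3.3,
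$$p_0X_0\approx r_0Y_0\quad\text{iff}\quad(p_0X_0,\mathbf0,r_0Y_0\#^\omega)\in K.$$
After padding $r_0Y_0$ with $D$ copies of $\#$, this is a membership test for a short claim over $\#^\omega$. ∎

**Corollary 3.7.** *Strong and weak bisimilarity between a PDA process and a vPDA process are*

1. *in 2-EXPTIME;*
2. *EXPTIME-complete if the drift is at most $n^c$, for any fixed $c\geq0$;*
3. *P-complete if the drift and the numbers of control states are bounded by constants and the vPDA has no silent rules.*

*Proof.* The upper bounds follow from Lemmas 2.1 and 2.3 and Theorem 3.6. Strong bisimilarity is EXPTIME-hard for two vPDA processes [KM10, Srb09], which have drift at most one. It is P-hard for finite-state systems [BGS92], which are vBPA with only internal actions and have drift zero. ∎

## 4. Decidability of Simulation-Like Relations

In this section there are no silent rules. We write $s_0$ for the PDA process and $t_0$ for the vPDA process.

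### 4.1. Undecidable Cases

**Theorem 4.1.** *For each $x\in\{s,cs,rs\}$, the problems $s_0\sqsubseteq_xt_0$, $t_0\sqsubseteq_xs_0$ and $s_0=_xt_0$ are undecidable. So is $t_0\sqsubseteq_{2s}s_0$.*

*Proof.* We reduce from the following problem. The input consists of pairs $(x_i,y_i)$, $0\le i\le k$, of nonempty words with $|x_i|\le|y_i|$, and a set $H\subseteq\{1,\dots,k\}$. A *solution* is a sequence $i_1,\dots,i_\ell$ of positive indices with $i_\ell\in H$ such that
$$\mathbf x=x_0x_{i_1}\cdots x_{i_\ell}\quad\text{is a prefix of}\quad\mathbf y=y_0y_{i_1}\cdots y_{i_\ell}.$$
Existence of a solution is undecidable. To see this, take the usual encoding of a Turing machine in the modified Post correspondence problem [HU79, Section 8.5]. Omit the pairs that erase the final configuration, and let $H$ consist of the pairs that write the halting state. All remaining pairs satisfy the length condition.

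We build two deterministic processes with a common first phase. They read indices $i_\ell,\dots,i_1,0$ as internal actions, with $i_\ell\in H$. Each index $i$ is followed by $|y_i|$ calls. During these calls the vPDA pushes $y_i$ and the PDA pushes $x_i$, last letter first. At the end they hold $\mathbf y$ and $\mathbf x$, respectively, above their bottom symbols.

The second phase uses one return action for each letter, and an internal action $f$. It has two versions.

- *Version A.* The PDA pops $\mathbf x$, announcing each letter by its return action, and then performs $f$. The vPDA pops on every return and enables $f$ only after a mismatch. Since $|\mathbf x|\le|\mathbf y|$, it can follow all the returns.
- *Version B.* The vPDA pops and announces $\mathbf y$, and always has an $f$-loop. The PDA pops along with it and also has $f$-loops. After a mismatch the PDA permits every action. If it reaches its bottom symbol without a mismatch, it is stuck.

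Let $s$ be the announcing process and $t$ the other one. In both versions, the traces of $s$ are included in those of $t$ iff there is no solution. As $t$ is deterministic, this is equivalent to $s\sqsubseteq_st$.

Now modify $t$ so that each transition also guesses a set of actions, to which its next transition is restricted. Initially, restrict it to the actions enabled in $s$. The resulting process $\hat t$ is visibly pushdown if $t$ is, and it is simulated by $t$. If $s\sqsubseteq_st$, then $s\sqsubseteq_{rs}\hat t$, by always guessing the set of actions enabled on the left. So each of $s\sqsubseteq_s\hat t$, $s\sqsubseteq_{cs}\hat t$ and $s\sqsubseteq_{rs}\hat t$ holds iff there is no solution. The two versions give the two directions.

Finally, take version A and a fresh internal action $a$. Put $s_0=a.s+a.\hat t$ and $t_0=a.\hat t$, in the usual notation for prefixing and choice. We always have $t_0\sqsubseteq_{rs}s_0$. For $x\in\{s,cs,rs\}$, we have $s_0\sqsubseteq_xt_0$ iff $s\sqsubseteq_x\hat t$. This proves undecidability of the three equivalences.

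Moreover, the identity together with $(t_0,s_0)$ is a simulation, and it is 2-nested iff $s_0\sqsubseteq_st_0$. Thus $t_0\sqsubseteq_{2s}s_0$ iff there is no solution. ∎

### 4.2. The 2-Nested Case

It remains to consider $s_0\sqsubseteq_{2s}t_0$ and $s_0=_{2s}t_0$. Both imply trace inclusion, so by Lemma 2.1 we may assume that $D$ is finite.

Let $N$ be the number of control states of $\mathcal V$. For a head $g$ of $\mathcal P$ and a state $q$, put
$$\mathrm{Wt}(g,q)=\{h(w)\mid g\xrightarrow{w}q\varepsilon\}.$$
These sets are bounded below by $-D$, and they are effectively semilinear by Parikh's theorem [Par66]. We can therefore compute $B\ge0$ such that every finite set among them is bounded by $B$, and every infinite one has at least $N+1$ elements not exceeding $B$.

**Lemma 4.2.** *Suppose $s_0\sqsubseteq_{2s}t_0$. If $g\alpha$ is reachable from $s_0$ and $\mathrm{Wt}(g,q)$ has an element greater than $B$, then $d(q\alpha)\le B+D$.*

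*Proof.* The set $\mathrm{Wt}(g,q)$ is infinite, so it contains numbers $k_0<\dots<k_N\le B$. Choose a configuration $u\gamma\in\mathcal C$ with $|u|=D+1$ and $g\alpha\sqsubseteq_{2s}u\gamma$.

Match computations from $g\alpha$ to $q\alpha$ of weights $k_0,\dots,k_N$ that do not touch $\alpha$. The matching computations never expose $\gamma$. They end in configurations $u_j\gamma$ with
$$q\alpha\sqsubseteq_{2s}u_j\gamma\qquad\text{and}\qquad|u_j|=D+1+k_j.$$
Processes related by $\sqsubseteq_{2s}$ have the same traces. So all the $u_j\gamma$ have depth $\ell=d(q\alpha)$, which is therefore finite.

Suppose $\ell>B+D$, so that $\ell\ge|u_j|$ for all $j$. A computation of weight $-\ell$ from $u_j\gamma$ passes through some $r_j\gamma$ when it first exposes $\gamma$. The rest of this computation, together with (1), shows that $d(r_j\gamma)=\ell-|u_j|$. These are $N+1$ different depths, but only $N$ configurations have the stack $\gamma$. This is a contradiction. ∎

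**Theorem 4.3.** *The problems $s_0\sqsubseteq_{2s}t_0$ and $s_0=_{2s}t_0$ are decidable.*

*Proof.* Both relations are characterized by the bisimulation game in which Attacker may change sides at most once [AFI01, Srb09]. He starts on the left for the preorder, and on a side of his choice for the equivalence. We simulate this game with a single stack.

Put $C=B+2D+2$. The finite control holds both control states, the information about sides, and a *buffer* with at most $C$ top symbols of the stack of $\mathcal V$. The initial buffer is $Y_0\#^D$. The stack is that of $\mathcal P$, and each symbol below the top also carries a word of at most $C$ symbols of $\mathcal V$.

In each round the players choose their rules as in the original game. Both rules are applied, the rule of $\mathcal V$ acting on the buffer. Then the following updates are made, in order.

1. If $\mathcal P$ pushed, everything after the first $D+1$ symbols of the buffer is moved to the symbol beneath the new top.
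2. If $\mathcal P$ popped, the word carried by the new top symbol, if there is one, is moved to the end of the buffer.
3. If the buffer is longer than $C$, it is replaced by its first $C-1$ symbols followed by a special symbol $\dagger$.

As an extra rule, Attacker wins if a round starts with a buffer that is empty or begins with $\dagger$.

This is a safety game on a pushdown graph, so its winner is computable [Wal01]. The buffer followed by the carried words agrees with the real stack of $\mathcal V$ up to the first $\dagger$. Unless the extra rule applies, the two games therefore offer the same moves. In particular, if Defender wins the new game, then he wins the original one.

Conversely, suppose Defender wins the original game. Then $s_0\sqsubseteq_{2s}t_0$. We show that the extra rule never applies.

Let $s$ be the current configuration of $\mathcal P$, and let $k$ be its stack height. For $1\le i\le\max(k,1)$, define:

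- $s_i$ to be $s$ with its lowest $i-1$ symbols removed;
- $N_i$ to be the number of symbols in the buffer and in the words carried by $s_i$;
- $g_i$ to be the head at the last moment when the height rose to $i$, or the initial head if $i=1$;
- $w_i$ to be the word played since that moment, so that $g_i\xrightarrow{w_i}s_i$.

We maintain the invariant
$$d(s_i)<N_i\le D+1+h(w_i).\tag{4}$$
It holds initially. A round with action $a$ changes each existing $N_i$ by $h(a)$, so (1) preserves (4). After a push to height $k$, update 1 gives $N_k=\min(D+1,N_{k-1})$. This exceeds $d(s_k)$, because $d(s_k)\le D$ and $d(s_k)\le d(s_{k-1})$. Update 2 changes none of the remaining $N_i$.

Now suppose update 3 applies. We claim that $d(s)\le C-2$. This is clear if the stack is empty, so let $s=pX\alpha$. The buffer has length $N_k>C$, so (4) gives $h(w_k)>B+D$. For every $q\in\mathrm{Out}(pX)$, the set $\mathrm{Wt}(g_k,q)$ thus contains the number $h(w_k)+e(pX,q)>B$. Lemma 4.2 gives $d(q\alpha)\le B+D$. Since $d(pX)\le D$, we obtain $d(s)\le B+2D=C-2$, as claimed.

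After the update, every $N_i$ is at least $C$ and has not increased, so (4) still holds. Exposing the new $\dagger$ would require playing a word of weight $-(C-1)$, which $s$ cannot do. Finally, (4) shows that the buffer is never empty. Hence Defender also wins the new game. ∎

## 5. Conclusion

The table shows the effect of assuming visibility for both processes, for one, or for neither. Results of this article are in bold.

| Relation | Two vPDA | PDA and vPDA | Two PDA |
|---|---|---|---|
| $\sim$ | EXPTIME-complete [Srb09] | **in 2-EXPTIME; EXPTIME-complete for polynomial drift** | Ackermann-complete [JS19, ZYLX20] |
| $\approx$ | EXPTIME-complete (Corollary 3.7) | **in 2-EXPTIME; EXPTIME-complete for polynomial drift** | undecidable [Srb02] |
| $=_{2s}$ | EXPTIME-complete [Srb09] | **decidable** | undecidable [GH94] |
| $\sqsubseteq_{2s}$ | EXPTIME-complete [Srb09] | **decidable with the vPDA on the right, undecidable with it on the left** | undecidable [GH94] |
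| simulation, completed and ready simulation | EXPTIME-complete [Srb09] | **undecidable** | undecidable [GH94] |

One visible stack is enough to bring bisimilarity down to elementary complexity, even when the other process pushes and pops silently. Among the relations of [Srb09], those that remain decidable are exactly those that imply 2-nested simulation of the PDA by the vPDA.

The main open question is whether bisimilarity between a PDA and a vPDA is in EXPTIME for every drift. Our windows become exponentially long for automata such as the second one in Example 2.2, and we know no lower bound beyond EXPTIME. We also have no tight bound for the two decidable 2-nested problems. Finally, our treatment of infinite drift uses the convention that a vPDA cannot return on an empty stack. The variant that permits such returns is not covered.
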